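# Factorisation rules and the K-theory of higher-rank graph C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** A conjecture recorded by Barlak, Omland and Stammeier predicts that the K-theory of a k-graph C\*-algebra does not depend on the factorisation rules. We prove it for k-graphs with one vertex, and we disprove it for k-graphs with two vertices in every rank k ≥ 3. More precisely, K-theory localised at a prime p is independent of the factorisation rules for all k-graphs if and only if k ≤ 2p − 2.

## 1. Introduction

All k-graphs are row-finite and have no sources. A k-graph Λ [KP] is given by its *skeleton*, a directed graph with edges of k colours, together with *factorisation rules*, which match paths of colours ij with paths of colours ji. Its C\*-algebra $C^*(\Lambda)$ is generated by partial isometries $s_\lambda$, $\lambda\in\Lambda$.

Let $M_i(v,w)$ be the number of edges of colour i with range v and source w. Let $H_*(\Lambda)$ be the homology of the Koszul complex of the commuting endomorphisms $1-M_i^t$ of $\mathbb Z\Lambda^0$. It depends only on the skeleton and vanishes above degree k. In particular,

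$$H_0(\Lambda)=\mathbb Z\Lambda^0\Big/\sum_i\operatorname{im}(1-M_i^t),\qquad H_k(\Lambda)=\bigcap_i\ker(1-M_i^t).$$

Evans [E] constructed a spectral sequence from $H_*(\Lambda)$ to $K_*(C^*(\Lambda))$. Its edge map is

$$\mu_0:H_0(\Lambda)\to K_0(C^*(\Lambda)),\qquad \delta_v\mapsto[s_v].$$

The groups $H_*(\Lambda)$ are also the homology of the path groupoid of Λ [FKPS]. For this groupoid, Matui's HK conjecture says that $K_i(C^*(\Lambda))\cong\bigoplus_{j\equiv i\ (2)}H_j(\Lambda)$.

**Conjecture** ([BOS, Conjecture 5.11], attributed there to Sims). *If Λ and Λ′ have the same skeleton, and their C\*-algebras are unital, simple and purely infinite, then $C^*(\Lambda)\cong C^*(\Lambda')$.*

By the Kirchberg–Phillips theorem this is a question about K-theory. It is studied in that form in [FGS]. The one-vertex case is often singled out [FGS, BG].

### Previous results

- The conjecture holds for k ≤ 2, by Evans [E], extending Robertson and Steger [RSt].
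- Fletcher, Gillaspy and Sims [FGS] showed that in rank 2 the K-theory is also independent of a twisting cocycle. They reduced the one-vertex case to an open connectedness question for a Yang–Baxter type equation.
- For one vertex and $n_i$ edges of colour i, the K-theory vanishes if $\gcd_i(n_i-1)=1$ [FKPS].
- Bruce, Kubota and Takeishi [BKT] settled the one-vertex graphs that come from multiplication by pairwise coprime integers on $\mathbb Z$. This was [BOS, Conjecture 6.5].
- The rational K-groups depend only on the skeleton, by the rational HK theorem of Proietti and Yamashita [PY].

### New results

**Theorem A.** *Let p be a prime.*

1. *If k ≤ 2p − 2, then for every k-graph Λ there are isomorphisms*
$$\bigoplus_{j\equiv i\ (2)}H_j(\Lambda)_{(p)}\cong K_i(C^*(\Lambda))_{(p)}\qquad(i=0,1),$$
*given by $\mu_0$ on the summand $H_0$.*
2. *If k ≥ 2p − 1, there are finite k-graphs Λ and Λ′ with the same skeleton and $2^{p-1}$ vertices, whose C\*-algebras are unital Kirchberg algebras, such that $K_0(C^*(\Lambda))$ contains an element of order $p^2$, while $pK_0(C^*(\Lambda'))=0$ and $pH_*(\Lambda)=0$.*
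3. *There is a finite (2p − 1)-graph, whose C\*-algebra is a Kirchberg algebra, for which $\mu_0$ kills an element of order p.*

Taking p = 2 disproves the conjecture in every rank k ≥ 3. The rank-3 counterexample has adjacency matrices

$$\begin{pmatrix}3&0\\0&3\end{pmatrix},\qquad\begin{pmatrix}3&2\\2&3\end{pmatrix},\qquad\begin{pmatrix}5&4\\4&5\end{pmatrix}.$$

Part (2) also shows that HK fails for minimal effective 3-graph groupoids, a case left open in [FKPS]. The counterexamples to HK of Scarparo [Sc] and Deeley [De] are odometers. Part (3) gives a nonzero differential in Evans' spectral sequence in rank 3. It also shows that injectivity of $\mu_0$, discussed in [M] as a weak form of HK, fails for these groupoids in general.

**Theorem B.** *Let Λ be a k-graph with one vertex and $n_i$ edges of colour i, and put $\mathcal O=\mathcal O_{n_1}\otimes\dots\otimes\mathcal O_{n_k}$, where $\mathcal O_1=C(\mathbb T)$. Then*

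$$\big(K_0(C^*(\Lambda)),[1],K_1(C^*(\Lambda))\big)\cong\big(K_0(\mathcal O),[1],K_1(\mathcal O)\big).$$

*The same holds for every twisted algebra $C^*(\Lambda,\omega)$. If $C^*(\Lambda)$ is simple, then $C^*(\Lambda)\cong\mathcal O$.*

Thus both the rank and the number of vertices in our smallest counterexample are minimal. We also show that the K-theory of a twisted 3-graph algebra can depend on the twist (Corollary 3.2).

### Method

We start from the approach of Gabriel and Grensing [GG] to six-term sequences. Given an algebra B with a gauge action and frames, they build its Toeplitz extension inside $B\otimes\mathcal T$ and identify both the ideal and the middle term, up to equivalence, with the base algebra. For C\*-algebras the resulting sequence is Pimsner's [Pi].

In this model the sequence is visibly natural, even for non-unital homomorphisms. We use this to carry it through a crossed product by $\mathbb Z/p$ and the dual action. The adjacency matrices then become matrices over $\mathbb Z[\mathbb Z/p]$, and the zero divisors of this ring detect information that the skeleton misses.

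## 2. Two tools

All C\*-algebras are separable.

### The Toeplitz sequence

A *framed pair* (B, D) consists of a unital C\*-algebra B with a circle action, a pointwise fixed C\*-subalgebra $D\ni1$, and elements $x_1,\dots,x_n$ of degree one such that

$$\sum_jx_jx_j^*=1,\qquad x_i^*Dx_j\subseteq D,\qquad B=C^*(D,x_1,\dots,x_n).$$

Put $X=\sum_jx_jD$. The first condition makes

$$\phi:B\to M_n(B),\qquad \phi(b)=(x_i^*bx_j)_{i,j}$$

a \*-homomorphism. So the second condition need only be checked on generators of D.

**Proposition 2.1.** *A framed pair gives a cyclic exact sequence*

$$\cdots\to K_i(D)\xrightarrow{1-\phi_*}K_i(D)\to K_i(B)\to K_{i-1}(D)\to\cdots,$$

*in which the middle map is induced by the inclusion. The sequence is natural for all \*-homomorphisms $f:B\to B'$ with $f(D)\subseteq D'$ and $f(X)\subseteq X'$.*

*Proof.* We have $X=\{y\in B:x_j^*y\in D\text{ for all }j\}$. This is a closed D-bimodule with $X^*X\subseteq D$, hence a C\*-correspondence. The identity $a=\sum_j(ax_j)x_j^*$ shows that D acts injectively and by compact operators, and that the inclusion of X in B is covariant.

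Let S be the generating isometry of the Toeplitz algebra $\mathcal T$, and let $e=1-SS^*$. Following [GG], put

$$\mathcal T_B=C^*(D\otimes1,\,X\otimes S)\subseteq B\otimes\mathcal T.$$

The character $S\mapsto1$ gives an extension $0\to J\to\mathcal T_B\to B\to0$. No nonzero element $a\otimes1$ lies in $B\otimes SS^*$. The gauge-invariant uniqueness theorems [Kat, Theorems 6.2 and 6.4] therefore identify $\mathcal T_B$ and B with the Toeplitz and Cuntz–Pimsner algebras of X.

Consequently $a\mapsto a\otimes e$ embeds D as a full corner of J, and $a\mapsto a\otimes1$ induces an isomorphism $K_*(D)\cong K_*(\mathcal T_B)$ ([Pi, Theorem 4.4], [Kat, Proposition 8.2]). For the row $V=(x_j\otimes S)_j$ we have the orthogonal decomposition

$$a\otimes1=a\otimes e+V(\phi(a)\otimes1)V^*.$$

So $K_*(J)\to K_*(\mathcal T_B)$ becomes $1-\phi_*$.

Finally, $f\otimes\mathrm{id}$ is a morphism of these extensions, and it respects both embeddings of D. ∎

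A frame consisting of one unitary gives the Pimsner–Voiculescu sequence.

### Crossed products by $\mathbb Z^k$

Let $\mathbf K$ denote K-theory as a functor to KU-module spectra (see [LN]). For an action β of $\mathbb Z^k$ on C, the mapping torus is

$$\mathcal M(\beta)=\{f\in C_b(\mathbb R^k,C): f(y+m)=\beta_m(f(y))\text{ for }m\in\mathbb Z^k\}.$$

We use the standard isomorphisms

$$K_*(C\rtimes_\beta\mathbb Z^k)\cong\pi_*\big(\mathbf K(C)_{h\mathbb Z^k}\big)\cong K_{*+k}(\mathcal M(\beta)).\tag{2.1}$$

The first is the Baum–Connes isomorphism for $\mathbb Z^k$, and the second is Poincaré duality for the torus. They identify the three canonical maps out of $K_*(C)$. These are induced by the inclusion $C\subseteq C\rtimes\mathbb Z^k$, the map to homotopy orbits, and the inclusion of the ideal $C_0((0,1)^k,C)\subseteq\mathcal M(\beta)$.

Filtering the torus by skeleta gives Kasparov's spectral sequence [Kas, 6.10], which is the one used by Evans.

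## 3. An automorphism of a 2-graph algebra

Fix a prime p, and put

$$G=\mathbb Z/p,\qquad\zeta=e^{2\pi i/p},\qquad R=\mathbb Z[t]/(t^p-1),\qquad\nu=1+t+\dots+t^{p-1}.$$

Define symmetric matrices over R by

$$P=\begin{pmatrix}1&1\\1&1\end{pmatrix},\quad Q=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad \mathbf M_1=I+\nu P,\quad \mathbf M_2=I+2pP+(t-1)Q.$$

The entries of $\mathbf M_1$ and $\mathbf M_2$ have nonnegative coefficients. The two matrices commute, because $\nu(t-1)=0$.

Form a two-coloured graph on two vertices, with edges labelled by G. The number of edges of colour i, range v, source w and label j is the coefficient of $t^j$ in $\mathbf M_i(v,w)$.

Since $\mathbf M_1\mathbf M_2=\mathbf M_2\mathbf M_1$, there is a bijection from paths of colours 12 to paths of colours 21 that preserves range, source and total label. Fix any such bijection. It defines a 2-graph Σ [KP, §6], and the labelling extends to a functor $c:\Sigma\to G$. The adjacency matrices of Σ are $I+pP$ and $I+2pP$.

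Put $A=C^*(\Sigma)$, and define $\theta\in\operatorname{Aut}A$ by $\theta(s_\lambda)=\zeta^{c(\lambda)}s_\lambda$. Then $\theta^p=\mathrm{id}$.

**Proposition 3.1.**

(a) *There is an exact sequence*

$$0\to\mathbb Z^2/\mathbb Z(p,p)\to K_0(A)\to\mathbb Z\to0,$$

*and $\theta_*$ acts trivially on both ends. The class $[1]=(1,1)$ has order p and generates the torsion subgroup.*

(b) *There is $\xi\in K_0(A)$ with $\theta_*\xi=\xi+[1]$.*

*Proof.* Let $A_0=\mathbb C^2$ be the span of the vertex projections. Let $A_1$ be generated by $A_0$ and the edges of colour 1. Let $\phi_i$ be the homomorphism associated with the frame of edges of colour i.

If a has colour 1 and b, b′ have colour 2, the factorisation property shows that $s_b^*s_as_{b'}$ is either 0 or $s_{a'}$ for an edge a′ of colour 1. Hence $(A_1,A_0)$ and $(A,A_1)$ are framed pairs, for the first and second gauge actions respectively.

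The same observation shows that $\phi_2$ is a morphism $(A_1,A_0)\to(M_n(A_1),M_n(A_0))$ in the sense of Proposition 2.1. The corner embedding identifies the sequences of these two pairs. Thus $\phi_{2*}$ acts on the whole sequence of $(A_1,A_0)$.

(a) The sequence of $(A_1,A_0)$ is

$$0\to K_1(A_1)\to\mathbb Z^2\xrightarrow{-pP}\mathbb Z^2\to K_0(A_1)\to0.$$

So $K_1(A_1)=\mathbb Z(1,-1)$ and $K_0(A_1)=\mathbb Z^2/\mathbb Z(p,p)$. By naturality, $1-\phi_{2*}$ acts on both groups as $-2pP$, which is zero on both. Also θ acts trivially on both, because it fixes $A_0$. The sequence of $(A,A_1)$ now gives (a).

(b) *Step 1: the crossed products by G.* Put $\widetilde A_i=A_i\rtimes_\theta G$ and $\widetilde A=A\rtimes_\theta G$, with implementing unitary u and dual automorphism $\hat\theta(u)=\zeta u$. The same frames make $(\widetilde A_1,\widetilde A_0)$ and $(\widetilde A,\widetilde A_1)$ framed pairs. Both $\phi_2$ and $\hat\theta$ act on the sequence of the first pair.

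Let $\pi_j$ be the spectral projection of u for $\zeta^{-j}$. Then $\hat\theta(\pi_j)=\pi_{j+1}$ and $\pi_js_\lambda=s_\lambda\pi_{j+c(\lambda)}$. Identify $K_0(\widetilde A_0)$ with $R^2$ by $[s_v\pi_j]=t^j\delta_v$. Under this identification $\hat\theta_*=t$ and $\phi_{i*}=\mathbf M_i$.

The annihilator of ν in R is $\mathfrak a=(1-t)R$. Proposition 2.1 gives isomorphisms of R-modules

$$K_0(\widetilde A_1)=\operatorname{coker}(\nu P)\cong R\oplus R/\nu R,$$

$$K_1(\widetilde A_1)=\ker(\nu P)=R(\delta_1-\delta_2)\oplus\mathfrak a\delta_1.$$

Put $z=(1-t)\delta_1\in K_1(\widetilde A_1)$. We record three facts.

- (i) $K_0(\widetilde A_1)$ is torsion-free, since $R/\nu R\cong\mathbb Z[\zeta]$.
- (ii) $K_1(\widetilde A_1)/(1-t)\cong\mathbb Z\oplus\mathfrak a/\mathfrak a^2\cong\mathbb Z\oplus\mathbb Z/p$, and z generates its torsion subgroup.
- (iii) z maps to zero in $K_1(\widetilde A)$.

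For (iii), use the sequence of $(\widetilde A,\widetilde A_1)$ and the computation

$$(1-\phi_{2*})(\delta_1-\delta_2)=\big(-2pP+(1-t)Q\big)(\delta_1-\delta_2)=z.$$

*Step 2: the crossed products by $\mathbb Z$.* Let C be $A_1$ or A. Since $\theta^p=\mathrm{id}$, there is an isomorphism

$$C\rtimes_\theta\mathbb Z\cong\{f\in C([0,1],C\rtimes G):f(1)=\hat\theta(f(0))\}.$$

It sends elements of C to constant functions and the implementing unitary to $y\mapsto e^{2\pi iy/p}u$ [Bl, §10.3]. Evaluation at 0 gives an exact sequence

$$0\to K_1(C\rtimes G)/(1-\hat\theta_*)\xrightarrow{\ j\ }K_0(C\rtimes\mathbb Z)\to K_0(C\rtimes G),$$

which is natural for the inclusion $A_1\subseteq A$.

The class $[1]\in K_0(A_1\rtimes\mathbb Z)$ is killed by p, because this already holds in $K_0(A_1)$. By (i), it lies in the image of j. By (ii), it is a multiple of $j(z)$. By (iii), it therefore vanishes in $K_0(A\rtimes\mathbb Z)$. The Pimsner–Voiculescu sequence now gives $[1]\in(\theta_*-1)K_0(A)$. ∎

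**Corollary 3.2.** *The 3-graph $\Sigma\times\mathbb N$ has a $\mathbb T$-valued 2-cocycle ω with $K_0(C^*(\Sigma\times\mathbb N,\omega))\not\cong K_0(C^*(\Sigma\times\mathbb N))$.*

*Proof.* Take $\omega((\lambda,m),(\lambda',m'))=\zeta^{mc(\lambda')}$. By their universal properties, the two algebras are $A\rtimes_\theta\mathbb Z$ and $A\otimes C(\mathbb T)$.

By (a), $(\theta_*-1)^2=0$ on $K_0(A)$. Since $\theta^p=\mathrm{id}$, this gives $p(\theta_*-1)=0$. By (b), the image of $\theta_*-1$ is then exactly the torsion subgroup, so its cokernel is torsion-free.

Hence the torsion subgroup of $K_0(A\rtimes\mathbb Z)$ embeds in that of the finitely generated group $K_1(A)$. The torsion subgroup of $K_0(A\otimes C(\mathbb T))=K_0(A)\oplus K_1(A)$ is p times as large as that of $K_1(A)$. ∎

## 4. Large primes

We first lift the K-theory of a k-graph to the sphere spectrum. The construction is modelled on X. Li's spectrum of an ample groupoid [Li].

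**Proposition 4.1.** *For every k-graph Λ there is a connective spectrum $\mathbf X$ with*

$$H_*(\mathbf X;\mathbb Z)\cong H_*(\Lambda),\qquad KU_*(\mathbf X)\cong K_*(C^*(\Lambda)),$$

*such that $H_0(\mathbf X)=\pi_0\mathbf X\to KU_0(\mathbf X)$ is $\mu_0$.*

*Proof.* Let $C=C^*(\mathbb Z^k\times_d\Lambda)$, with the translation action β. We use the following facts from [E, §3].

- $C\rtimes_\beta\mathbb Z^k\cong C^*(\Lambda)\otimes\mathcal K$, and $[s_{(0,v)}]$ corresponds to $[s_v]$.
- $H_*(\mathbb Z^k;K_0(C))\cong H_*(\Lambda)$.
- C is the closure of a directed union of subalgebras $C_n\cong\bigoplus_{v\in\Lambda^0}\mathcal K(\ell^2(s^{-1}(v)))$, $n\in\mathbb Z^k$. The matrix units of $C_n$ are the elements $s_\lambda s_\mu^*$ with $s(\lambda)=s(\mu)=(n,v)$.
- The inclusions send distinct matrix units to disjoint finite sums of matrix units, and $\beta_m$ carries the matrix units of $C_n$ to those of $C_{n+m}$.

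Call a rectangular matrix over $C_n$ *elementary* if, with respect to these matrix units, it is a partial permutation matrix with finitely many nonzero entries. Let $\mathcal P_n$ be the groupoid whose objects are the elementary projections in the algebras $M_l(C_n)$, $l\ge0$. A morphism $q\to q'$ is an elementary matrix w with $w^*w=q$ and $ww^*=q'$.

Block sum makes $\mathcal P_n$ a permutative category. It is equivalent to the groupoid of finite sets equipped with a map to $\Lambda^0$, under disjoint union. By the Barratt–Priddy–Quillen theorem [Se], its associated spectrum is $\mathbf Y_n\simeq\bigvee_{\Lambda^0}\mathbb S$.

The inclusions $C_n\subseteq C_{n'}$ preserve elementary matrices, and $\mathbb Z^k$ acts strictly on $\mathcal P=\bigcup_n\mathcal P_n$. So the spectrum $\mathbf Y=\operatorname{colim}\mathbf Y_n$ of $\mathcal P$ carries a $\mathbb Z^k$-action.

The category $\mathcal P$ is an invariant subcategory of the permutative groupoid of all projections over C and partial isometries between them. The spectrum of the latter maps naturally to $\mathbf K(C)$. This gives an equivariant map $\mathbf Y\to\mathbf K(C)$, and hence an equivariant map $KU\wedge\mathbf Y\to\mathbf K(C)$.

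At level n, the sphere indexed by v goes to the class of a minimal projection in the summand of $C_n$ indexed by v. So $KU\wedge\mathbf Y_n\to\mathbf K(C_n)$ is an equivalence. Passing to the colimit gives $KU\wedge\mathbf Y\simeq\mathbf K(C)$. It also shows that $H_*(\mathbf Y)$ is the $\mathbb Z^k$-module $K_0(C)$, concentrated in degree zero.

Put $\mathbf X=\mathbf Y_{h\mathbb Z^k}$. Then $H_*(\mathbf X)=H_*(\mathbb Z^k;K_0(C))$ and $KU\wedge\mathbf X\simeq\mathbf K(C)_{h\mathbb Z^k}$. All the assertions now follow from (2.1). ∎

**Lemma 4.2.** *If $H_j(\Lambda)=0$ for all j ≥ 2p − 1, then $\mu_0$ is injective after localisation at p.*

*Proof of Lemma 4.2 and Theorem A(1).* By Adams [A],

$$KU_{(p)}\simeq\bigvee_{a=0}^{p-2}\Sigma^{2a}L,$$

where $\pi_qL=\mathbb Z_{(p)}$ if 2p − 2 divides q, and $\pi_qL=0$ otherwise. The unit lies in $\pi_0L$.

Consider the Atiyah–Hirzebruch spectral sequence

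$$E^2_{j,q}=H_j(\mathbf X;\pi_qL)\Longrightarrow L_{j+q}(\mathbf X).$$

A differential $d^r$ with r ≥ 2 can be nonzero only if 2p − 2 divides r − 1. It must then start in a column $j\ge r\ge2p-1$. Under the hypothesis of the lemma the sequence therefore degenerates, so its edge map is injective. This proves the lemma.

Now let k ≤ 2p − 2, so that the sequence degenerates. For $0<n<2p-2$ we get $L_n(\mathbf X)\cong H_n(\Lambda)_{(p)}$. In degree zero we get an extension

$$0\to H_0(\Lambda)_{(p)}\to L_0(\mathbf X)\to H_{2p-2}(\Lambda)_{(p)}\to0.$$

The group $H_{2p-2}(\Lambda)$ is either zero or a subgroup of $\mathbb Z\Lambda^0$. It is therefore free, and the extension splits. The same descriptions hold in all degrees congruent to these modulo 2p − 2. Summing over the Adams summands proves Theorem A(1). ∎

## 5. The counterexamples

Let $\Gamma=\Sigma\times\dots\times\Sigma$, with p − 1 factors. This is a (2p − 2)-graph with $C^*(\Gamma)=A^{\otimes(p-1)}$. Extend c to Γ by summing over the factors. The automorphism $\Theta=\theta^{\otimes(p-1)}$ is then given by $s_\gamma\mapsto\zeta^{c(\gamma)}s_\gamma$. Put

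$$\mathcal N=\sum_{j=0}^{p-1}\Theta_*^j,\qquad\Xi=\xi^{\otimes(p-1)}\in K_0(C^*(\Gamma)).$$

**Lemma 5.1.** $\mathcal N\Xi=p\,\Xi-[1]$.

*Proof.* By Proposition 3.1, $\Theta_*^j\Xi=(\xi+j[1])^{\otimes(p-1)}$. Expand this and sum over j. A term with m ≥ 1 factors equal to [1] is killed by p and has coefficient $\sum_{j=0}^{p-1}j^m$. Modulo p, this coefficient is 0 for m < p − 1 and is −1 for m = p − 1. ∎

### A twisted product

Let F be a finite strongly connected directed graph with at least two loops at each vertex. Let G act on its edges, preserving range and source, and hence on its path category $F^*$. Define $\Lambda_F=F^*\times\Gamma$, with coordinatewise range, source and degree, and with composition

$$(\mu,\gamma)(\mu',\gamma')=\big(\mu\,(c(\gamma)\cdot\mu'),\ \gamma\gamma'\big).$$

This is associative because c is a functor. Unique factorisation follows from unique factorisation in $F^*$ and Γ. So $\Lambda_F$ is a (2p − 1)-graph.

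Its skeleton does not depend on the action of G. For the trivial action, $\Lambda_F$ is the ordinary product.

**Lemma 5.2.** *$C^*(\Lambda_F)$ is a unital Kirchberg algebra satisfying the UCT.*

*Proof.* Nuclearity and the UCT hold by [KP, Theorem 5.5]. The graph $\Lambda_F$ is strongly connected, hence cofinal. By [RS], simplicity follows if we show the following: whenever the shifts $\sigma^m$ and $\sigma^n$ agree on all infinite paths with range some vertex v, we have m = n.

Suppose they agree, and let y be an infinite path with range w. There are exactly $|v\Lambda_F^mw|$ infinite paths x with range v and $\sigma^mx=y$. Hence $|v\Lambda_F^mw|=|v\Lambda_F^nw|$ for all w. In other words, $\prod_i M_i^{m_i}$ and $\prod_i M_i^{n_i}$ have the same row at v. They therefore have the same eigenvalue on every joint eigenvector with no zero coordinate.

Use the vectors $y_0\otimes y_1\otimes\dots\otimes y_{p-1}$, where $y_0$ is the Perron vector of F and each other $y_i$ is (1,1) or (1,−1). The Perron eigenvalue is at least 2. The two matrices of Σ have eigenvalue 1 on (1,−1), and the coprime eigenvalues 1 + 2p and 1 + 4p on (1,1).

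Taking $y_i=(1,-1)$ for all i ≥ 1 shows that m and n agree in the F-coordinate. Changing one $y_i$ to (1,1) shows that they agree in the two coordinates of that factor. So m = n.

Finally, every vertex carries a loop with an entrance, so the algebra is purely infinite [Si, Proposition 8.8]. ∎

For $x\in F^0$, define $\iota_x:C^*(\Gamma)\to C^*(\Lambda_F)$ by $s_\gamma\mapsto s_{(x,\gamma)}$. These maps have orthogonal ranges, and they are injective by [KP, Theorem 3.4]. Let D be the direct sum of their ranges.

Among the edges of F with range x and source y, let $a_{xy}$ be the number of fixed edges and $b_{xy}$ the number of free orbits.

**Lemma 5.3.** *$(C^*(\Lambda_F),D)$ is a framed pair, and on $K_*(D)$ we have*

$$\phi_*\iota_{x*}=\sum_y\iota_{y*}(a_{xy}+b_{xy}\mathcal N).$$

*Proof.* Use the gauge action of the F-coordinate. For an edge f with range x and source y, put $T_f=\sum_{v\in\Gamma^0}s_{(f,v)}$. Then

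$$T_f^*T_{f'}=\delta_{f,f'}\,\iota_y(1),\qquad\sum_fT_fT_f^*=1,\qquad\iota_x(s_\gamma)T_f=T_{c(\gamma)\cdot f}\,\iota_y(s_\gamma).$$

Keep $T_f$ for each fixed edge f. For each free orbit $G\cdot f$, replace its p elements by

$$W_j=p^{-1/2}\sum_{g\in G}\zeta^{-jg}\,T_{g\cdot f}\qquad(0\le j<p).$$

This unitary change of frame preserves the first two relations. The third becomes $\iota_x(s_\gamma)W_j=W_j\,\iota_y(\Theta^j(s_\gamma))$.

For the new frame, $\phi\circ\iota_x$ therefore agrees on generators with a diagonal \*-homomorphism. Its nonzero diagonal entries are $\iota_y$ for each fixed edge with range x and source y, and $\iota_y,\iota_y\Theta,\dots,\iota_y\Theta^{p-1}$ for each such free orbit. Both assertions follow. ∎

### Proof of Theorem A(2)

First let k = 2p − 1. Let F have one vertex and p + 1 loops. Let $\Lambda=\Lambda_F$ for the action with one fixed loop and one free orbit, and let $\Lambda'=\Lambda_F$ for the trivial action. These graphs have the same skeleton, and Lemma 5.2 applies to both.

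We have $C^*(\Lambda')=\mathcal O_{p+1}\otimes C^*(\Gamma)$. By the UCT, $KK(\mathcal O_{p+1},\mathcal O_{p+1})\cong\mathbb Z/p$. Hence $pK_*(C^*(\Lambda'))=0$.

Every adjacency matrix of Λ is congruent to I modulo p, and one of them equals (p + 1)I. Each $1-M_i^t$ acts as zero on Koszul homology. Therefore

$$pH_*(\Lambda)=0,\qquad H_0(\Lambda)=(\mathbb Z/p)^{\Lambda^0},\qquad H_{2p-1}(\Lambda)=0.$$

By Lemma 4.2, the class $[1]=\mu_0(\sum_v\delta_v)$ has order exactly p in $K_0(C^*(\Lambda))$.

By Lemma 5.3, $\phi_*=1+\mathcal N$. Proposition 2.1 gives an embedding

$$\iota_*:K_0(C^*(\Gamma))/\operatorname{im}\mathcal N\hookrightarrow K_0(C^*(\Lambda)).\tag{5.1}$$

Lemma 5.1 now gives $p\,\iota_*\Xi=[1]$. So $\iota_*\Xi$ has order $p^2$.

For k > 2p − 1, take the product of both graphs with k − 2p + 1 copies of the one-vertex graph with $p^2+1$ loops. This tensors the algebras with copies of $\mathcal O_{p^2+1}$, so they remain Kirchberg algebras. The arguments showing that p kills $H_*(\Lambda)$ and $K_*(C^*(\Lambda'))$ still apply.

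At each stage the K-groups are finite p-groups, by Evans' spectral sequence. The Künneth theorem embeds $K_0(B)\otimes\mathbb Z/p^2$ in $K_0(B\otimes\mathcal O_{p^2+1})$. So an element of order $p^2$ exists at each stage. ∎

**Remark.** The case p = 2, which disproves the conjecture, does not need Section 4. By (5.1), it is enough to check that $[1]\notin(1+\theta_*)K_0(A)$. Suppose $[1]=\eta+\theta_*\eta$. Projecting to the quotient $\mathbb Z$ in Proposition 3.1(a) shows that $\eta\in\mathbb Z^2/\mathbb Z(2,2)$. Then $(1,1)=2\eta$ in that group, which is impossible.

### Proof of Theorem A(3)

Let F have two vertices x and y, with

$$a_{xx}=b_{xx}=a_{xy}=1,\qquad a_{yx}=p,\qquad a_{yy}=2,$$

and no other free orbits. By Lemma 5.3 and Proposition 2.1, the relations

$$\iota_{x*}\mathcal N\Xi+\iota_{y*}\Xi=0,\qquad p\,\iota_{x*}\Xi+\iota_{y*}\Xi=0$$

hold in $K_0(C^*(\Lambda_F))$. Subtracting and applying Lemma 5.1 gives $\iota_{x*}[1]=0$. So $\mu_0$ kills $h=\sum_{v\in\Gamma^0}\delta_{(x,v)}$.

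On the other hand,

$$H_0(\Lambda_F)=\frac{\mathbb Z\delta_x\oplus\mathbb Z\delta_y}{\mathbb Z(p\delta_x+\delta_y)}\otimes\big(\mathbb Z^2/\mathbb Z(p,p)\big)^{\otimes(p-1)}.$$

The first factor is infinite cyclic, generated by $\delta_x$. In each other factor, (1,1) generates a direct summand $\mathbb Z/p$. Hence $h=\delta_x\otimes(1,1)^{\otimes(p-1)}$ has order p. ∎

## 6. One vertex

We prove a more general statement. It also covers the Cuntz–Pimsner algebras of all product systems of nonzero finite-dimensional Hilbert spaces over $\mathbb N^k$. Products of subspaces denote linear spans of products.

**Theorem 6.1.** *Let $B\ne0$ be a unital C\*-algebra generated by isometries $s_{ij}$ ($1\le i\le k$, $1\le j\le n_i$) with $\sum_js_{ij}s_{ij}^*=1$ for each i. Suppose that:*

- *the spaces $E_i=\operatorname{span}_j\{s_{ij}\}$ satisfy $E_iE_l=E_lE_i$;*
- *$\mathbb T^k$ acts on B by $s_{ij}\mapsto z_is_{ij}$.*

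*Then $(K_0(B),[1],K_1(B))$ depends, up to isomorphism, only on $n_1,\dots,n_k$.*

The use of a global class on a mapping torus follows [BKT]. The tensor product argument is suggested by the group structure on bundles in Dadarlat–Pennig theory [DP], although we do not use that theory.

Put $N=n_1\cdots n_k$. A *system* $(C,q,\beta)$ consists of a C\*-algebra C, a full projection q with $qCq\cong M_{N^\infty}$, and an action β of $\mathbb Z^k$ on C. Then $K_0(C)=\mathbb Z[1/N]$ with $[q]=1$, and $K_1(C)=0$.

The automorphism $\beta_m$ acts on $K_0(C)$ as multiplication by a positive number $\chi_\beta(m)$. Let τ be the unique densely defined lower semicontinuous trace on C with $\tau(q)=1$. Then $\tau\circ\beta_m=\chi_\beta(m)\tau$. Tensor products of systems are systems, and $\chi_{\beta\otimes\gamma}=\chi_\beta\chi_\gamma$.

We regard $\mathcal M(\beta)$ as the section algebra of a bundle over $T=\mathbb R^k/\mathbb Z^k$. Give T its standard cell structure, with open cells $(0,1)^I$ for $I\subseteq\{1,\dots,k\}$ and skeleta $T^{(j)}$. The closure of the cell $(0,1)^I$ is a coordinate subtorus $T_I$.

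**Lemma 6.2.** *If $(C,q,\gamma)$ is a system with $\chi_\gamma=1$, there is $x\in K_0(\mathcal M(\gamma))$ whose evaluation at 0 is $[q]$.*

*Proof.* The trace τ is invariant, so it extends to each crossed product $C\rtimes\mathbb Z^I$. The extension induces the inclusion $\mathbb Z[1/N]\subseteq\mathbb R$ on $K_0(C)$. Hence $K_*(C)\to K_*(C\rtimes\mathbb Z^I)$ is injective. By (2.1), the map

$$K_*\big(C_0((0,1)^I,C)\big)\to K_*\big(\mathcal M(\gamma)|_{T_I}\big)\tag{6.1}$$

is injective for every I.

We extend $[q]$ over the skeleta, starting from the single vertex. Suppose it has been extended to a class $x_{j-1}$ over $T^{(j-1)}$. The obstruction to extending it over $T^{(j)}$ is

$$\partial x_{j-1}\in\bigoplus_{|I|=j}K_1\big(C_0((0,1)^I,C)\big).$$

By naturality, the I-component is in the image of the boundary map for the pair $(T_I,\,T_I\cap T^{(j-1)})$. It therefore lies in the kernel of (6.1), and so vanishes. ∎

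**Lemma 6.3.** *Let $(C,q,\beta)$ and $(C',q',\gamma)$ be systems with $\chi_\gamma=1$. There is an isomorphism*

$$K_*(C\rtimes_\beta\mathbb Z^k)\cong K_*\big((C\otimes C')\rtimes_{\beta\otimes\gamma}\mathbb Z^k\big)$$

*taking $[q]$ to $[q\otimes q']$.*

*Proof.* Take $x\in K_0(\mathcal M(\gamma))$ from Lemma 6.2. For each locally closed $U\subseteq T$, the external product with x, followed by the pointwise tensor product of sections, gives a map

$$K_*(\mathcal M(\beta)|_U)\to K_*\big(\mathcal M(\beta)|_U\otimes\mathcal M(\gamma)\big)\to K_*\big(\mathcal M(\beta\otimes\gamma)|_U\big).$$

These maps commute with the six-term sequences of the skeletal filtration.

Let $U=(0,1)^I$ be an open cell. The homomorphisms

$$f\otimes h\longmapsto\big(y\mapsto f(y)\otimes h(ry)\big),\qquad 0\le r\le1,$$

form a homotopy from $f\otimes h\mapsto f\otimes h(0)$ to the pointwise tensor product. So over U our map is a suspension of $\eta\mapsto\eta\otimes[q']$, which is an isomorphism $K_*(C)\to K_*(C\otimes C')$.

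By the five lemma and induction over the skeleta, the map is an isomorphism for U = T. Apply (2.1). The description over the top cell shows that $[q]$ goes to $[q\otimes q']$. ∎

*Proof of Theorem 6.1.* For $m\in\mathbb N^k$ put $E^m=E_1^{m_1}\cdots E_k^{m_k}$. This space has a basis of $\prod_in_i^{m_i}$ isometries whose range projections sum to 1, and $E^mE^{m'}=E^{m+m'}$.

Let $y\in E^m$ and $y'\in E^{m'}$. Summing over such a basis of $E^m$ gives

$$y^*y'=\sum_w(y^*y'w)w^*\in E^{m'}(E^m)^*.$$

So B is the closed span of the spaces $E^m(E^{m'})^*$. Its fixed-point algebra is the closure of the directed union of the matrix algebras $E^m(E^m)^*$, and is therefore $M_{N^\infty}$.

Write $B_m$ for the spectral subspaces of B. Realise $C=B\rtimes\mathbb T^k$ as

$$C=\overline{\operatorname{span}}\{B_{m-m'}\otimes e_{m,m'}\}\subseteq B\otimes\mathcal K(\ell^2\mathbb Z^k),$$

with the dual action β given by translation. Put $q_m=1\otimes e_{m,m}$, and let $\varepsilon_1,\dots,\varepsilon_k$ be the standard basis of $\mathbb Z^k$.

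The elements $s_{ij}\otimes e_{m+\varepsilon_i,m}$ express $q_{m+\varepsilon_i}$ as a sum of $n_i$ orthogonal projections equivalent to $q_m$. Hence $q_0$ is full, and $(C,q_0,\beta)$ is a system with $\chi_\beta(\varepsilon_i)=n_i$. Takai duality identifies $K_*(C\rtimes_\beta\mathbb Z^k)$ with $K_*(B)$, and $[q_0]$ with $[1]$.

Let B′ be a second algebra with the same $n_i$, and let β′ be its dual action. Define an action on C by $\check\beta_m=\beta_{-m}$. Both $\check\beta\otimes\beta'$ and $\beta\otimes\check\beta$ have χ = 1. Applying Lemma 6.3 twice identifies both $K_*(B)$ and $K_*(B')$ with the K-theory of the crossed product by

$$\beta\otimes\check\beta\otimes\beta'.$$

Both identifications send the class of the unit to $[q_0\otimes q_0\otimes q_0']$. ∎

*Proof of Theorem B.* Theorem 6.1 applies to $C^*(\Lambda)$, to every $C^*(\Lambda,\omega)$, and to $\mathcal O$. This proves the statements about K-theory.

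Suppose $C^*(\Lambda)$ is simple. If a were the only edge of some colour, there would be a permutation π of the finite set of edges with $ab=\pi(b)a$ for every edge b. A positive power of the unitary $s_a$ would then be central. It would not be scalar, since it has nonzero gauge degree. So every $n_i\ge2$.

By [RS], [Si, Proposition 8.8] and [KP, Theorem 5.5], $C^*(\Lambda)$ is then a unital Kirchberg algebra satisfying the UCT. So is $\mathcal O$. The Kirchberg–Phillips theorem [Ph] gives $C^*(\Lambda)\cong\mathcal O$. ∎

Explicitly, let k ≥ 2 and $g=\gcd_i(n_i-1)\ne0$. The Künneth formula gives

$$K_0(C^*(\Lambda))\cong K_1(C^*(\Lambda))\cong(\mathbb Z/g)^{2^{k-2}},\qquad H_j(\Lambda)\cong(\mathbb Z/g)^{\binom{k-1}{j}}.$$

The remaining cases, k = 1 and $\Lambda=\mathbb N^k$, are classical. Hence HK holds for every one-vertex k-graph.
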